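\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathcal S}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\pd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Closing up special Lagrangian $m$-folds in $\C^m$\\ by maximizing an area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{s1}

This paper gives a short proof of the main theorem of Joyce's article
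\cite{Joyc1} on special Lagrangian submanifolds (SL $m$-folds) in $\C^m$
swept out by quadrics. These consist of the points
$(w_1(t)x_1,\ldots,w_m(t)x_m)$, where $x$ runs over a quadric in $\R^m$ and
the $w_j:\R\to\C$ solve an o.d.e. In the case that concerns us the quadric
is indefinite and the $|w_j|$ are periodic, and in one period each $w_j$
turns through some angle $\be_j$. The SL $m$-fold closes up when all the
$\be_j$ are rational multiples of $\pi$. Joyce's theorem
\cite[Th.~5.9]{Joyc1} is that for $m\ge3$ and $1\le a<m$ this produces
infinitely many SL cones on $\Sp^{a-1}\times\Sp^{m-a-1}\times\Sp^1$ or its
$\Z_2$-quotients, each lying in a 1-parameter family whose other members are
nonsingular.

The difficulty is to show that the $\be_j$, which are hyperelliptic
integrals, take enough rational values. Joyce evaluates their limits at both
ends of the parameter range. One of these limits is singular, and its value
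depends on the multiplicities of the roots of a polynomial. He then compares
the limits and uses real analyticity to find the dimension of the set of
angles which occur.

We shall instead \emph{prescribe} the angles. The vector
$\be=(\be_1,\ldots,\be_m)$ is the gradient of a function $S(\al)$ of the
parameters, and $S(\al)$ is the area of a convex region in the plane. So to
solve $\be(\al)=b$ it is enough to maximize $S(\al)-b\cdot\al$. Comparing the
region with a rectangle shows that a maximum exists, and comparing it with an
ellipse shows that the region does not collapse at the maximum. This works
whenever the $b_j$ are positive and
\begin{equation}
b_1+\cdots+b_a=b_{a+1}+\cdots+b_m>\pi,\qquad b_1^2+\cdots+b_m^2<2\pi^2.
\label{eq1}
\end{equation}
No singular limit is taken, no derivative of $\be$ is computed, and the
existence proof does not use real analyticity. It also yields more than
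\cite{Joyc1}, since \eqref{eq1} names an explicit set of angles that occur.

Section \ref{s2} checks the special Lagrangian condition, and \S\ref{s3}
solves the o.d.e.\ and introduces $S$. The new argument is Proposition
\ref{prop41} in \S\ref{s4}. From it we deduce the density of the periodic
solutions, Corollary \ref{cor42}, and Joyce's theorem, Theorem \ref{thm43}.
Examples with $m=3$ are given in \S\ref{s5}. No result of \cite{Joyc1} is
assumed.

The construction, and the variables $u,\theta,\theta_j,\al_j$, are Joyce's;
the case of ellipsoids goes back to Lawlor \cite{Lawl}. Our ellipse is the
counterpart of the small oscillation limit in \cite[Prop.~5.6]{Joyc1}, where
the constant $2\pi^2$ already arises. That rotation angles are derivatives of
an action is a classical principle of mechanics \cite[Ch.~10]{Arno}, and
prescribing the derivatives of a volume through an extremal problem is
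Minkowski's method for polytopes with given facet areas \cite[\S8.2]{Schn}.
As far as we know, these two ideas have not been applied to this problem before.

Among later papers, Joyce, Lee and Tsui \cite[Th.~F]{JLT} extend the
construction and the density statement to self-similar solutions of
Lagrangian mean curvature flow. The cones invariant under
${\rm SO}(a)\times{\rm SO}(m-a)$ occur in the work of Castro, Li and Urbano
\cite{CLU}. Haskins and Kapouleas \cite{HaKa} show that infinitely many of
these close up, using the asymptotics of a single angle in the singular limit.
Li and Zhang \cite[Th.~B]{LiZh} prove generic full rank and dense closing for
the two angles of a related product construction. The proof below treats all
the angles together and needs no symmetry.

\section{Special Lagrangian submanifolds in $\C^m$}
\label{s2}

Give $\C^m$ its standard metric and the forms
$\omega=\frac i2\sum_j\dd z_j\wedge\dd\bar z_j$ and
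$\Omega=\dd z_1\wedge\cdots\wedge\dd z_m$. By Harvey and Lawson
\cite[Cor.~III.1.11]{HaLa}, a real $m$-dimensional submanifold can be oriented
so as to be \emph{special Lagrangian}, that is, calibrated by $\Re\Omega$,
exactly when $\omega$ and $\Im\Omega$ vanish on it.

Throughout the paper we fix $m\ge3$ and $1\le a<m$. Put $\ep_j=1$ for $j\le a$
and $\ep_j=-1$ for $j>a$, and write $\ep=(\ep_1,\ldots,\ep_m)$. For $c\in\R$ let
\[
P_c=\bigl\{x\in\R^m:\ep_1x_1^2+\cdots+\ep_mx_m^2=c\bigr\}.
\]
The following is \cite[Th.~5.1]{Joyc1}, which we verify directly.

\begin{prop}
\label{prop21}
Let $w_1,\ldots,w_m:\R\to\C\setminus\{0\}$ satisfy
\begin{equation}
\frac{\dd w_j}{\dd t}=\frac{\ep_j\overline W}{|w_j|^2}\,w_j,
\qquad\text{where } W=w_1\cdots w_m.
\label{eq2}
\end{equation}
Then $\Phi(x,t)=(w_1(t)x_1,\ldots,w_m(t)x_m)$ is a special Lagrangian
immersion of $(P_c\setminus\{0\})\times\R$ in $\C^m$.
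\end{prop}

\begin{proof}
At $(x,t)$, let $D$ be the diagonal matrix with entries $w_j$, and define
$n\in\R^m$ by $n_j=\ep_jx_j/|w_j|^2$. The tangent space $T_xP_c$ is given by
$\sum_j\ep_jx_jv_j=0$, so it does not contain $n$. Let $v^1,\ldots,v^{m-1}$ be
a basis for it. Then $\dd\Phi$ takes $v^k$ to $Dv^k$ and $\pd/\pd t$ to
$\overline WDn$. The Hermitian product of $Dv^k$ and $Dv^l$ is real, and that
of $Dv^k$ and $Dn$ is $\sum_j\ep_jx_jv^k_j=0$. Hence $\Phi^*\omega=0$. Also
\[
\Omega(Dv^1,\ldots,Dv^{m-1},\overline WDn)=|W|^2\det(v^1,\ldots,v^{m-1},n)
\]
is real and nonzero. So $\Phi$ is an immersion with $\Phi^*\Im\Omega=0$.
\end{proof}

\section{Solutions from convex regions in the plane}
\label{s3}

\subsection{The area function}

\begin{dfn}
For $\al\in\R^m$ let $I_\al$ be the bounded open interval, possibly empty, of
those $u\in\R$ with $\al_j+\ep_ju>0$ for all $j$. On the rectangle
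$I_\al\times(0,\pi)$ define
\[
H_\al(u,\theta)=\sum_{j=1}^m\log(\al_j+\ep_ju)+2\log\sin\theta.
\]
Let $K_\al$ be the region $\{H_\al\ge0\}$, let $S(\al)$ be its area, and put
$U=\{\al\in\R^m:S(\al)>0\}$.
\end{dfn}

The function $H_\al$ is strictly concave and tends to $-\infty$ at the edges
of the rectangle, so $K_\al$ is compact and convex. Thus $\al\in U$ exactly
when $H_\al$ is positive somewhere. In this case $\pd K_\al=\{H_\al=0\}$ is a
simple closed curve. It misses the only critical point of $H_\al$, which is
the maximum. As $H$ is concave in $(\al,u,\theta)$ jointly, $U$ is the
projection of an open convex set, and so is open and convex.

We need two more facts about $S$. Firstly, $S(\al+\lambda\ep)=S(\al)$ for
$\lambda\in\R$, since this change just translates $u$. Secondly, $S$ is
continuous on $\R^m$. For $K_\al$ is the subset of $\R\times[0,\pi]$ on which
the continuous function $\sin^2\theta\prod_j\max(\al_j+\ep_ju,0)$ is at least
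1. The set where it equals 1 has measure zero, and $K_\al$ stays bounded when
$\al$ does, so dominated convergence applies.

\subsection{Solving the o.d.e.}
\label{s32}

Let $\al\in U$. Starting at the point of $\pd K_\al$ where $u$ is greatest,
follow the Hamiltonian flow
\begin{equation}
\frac{\dd u}{\dd t}=\frac{\pd H_\al}{\pd\theta}=2\cot\theta,\qquad
\frac{\dd\theta}{\dd t}=-\frac{\pd H_\al}{\pd u}
=-\sum_{j=1}^m\frac{\ep_j}{\al_j+\ep_ju}.
\label{eq3}
\end{equation}
This runs around $\pd K_\al$ with nonzero speed $|\nabla H_\al|$, and so is
periodic. Let $T>0$ be its least period. Define
\begin{equation}
\theta_j(t)=\frac{\theta(0)}m-\int_0^t\frac{\ep_j\,\dd s}{\al_j+\ep_ju(s)},
\qquad w_j(t)=\ee^{i\theta_j(t)}\sqrt{\al_j+\ep_ju(t)}.
\label{eq4}
\end{equation}
Then $\theta_1+\cdots+\theta_m=\theta$ by \eqref{eq3}. Since $H_\al=0$ along
the orbit, we have $W=\ee^{i\theta}/\sin\theta=\cot\theta+i$. Therefore
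\[
\frac1{w_j}\frac{\dd w_j}{\dd t}=\frac{\ep_j(\cot\theta-i)}{\al_j+\ep_ju}
=\frac{\ep_j\overline W}{|w_j|^2},
\]
and the $w_j$ solve \eqref{eq2}. Over one period they change by
\begin{equation}
w_j(t+T)=\ee^{-i\ep_j\be_j}w_j(t),\qquad\text{where}\quad
\be_j=\be_j(\al)=\int_0^T\frac{\dd t}{\al_j+\ep_ju(t)}>0.
\label{eq5}
\end{equation}
As $\theta$ is periodic, $\be(\al)$ lies in the hyperplane $\ep^\perp$ of $\R^m$.

These are the solutions of \cite[\S5.4, case (d)]{Joyc1}, up to constant
phases, rescaled so that the conserved quantity $A=\Im W$ is 1. The angle
called $\be_j$ there is our $-\ep_j\be_j$. We have not used up the freedom
$\al\mapsto\al+\lambda\ep$, which leaves the $w_j$ unchanged.

\begin{prop}
\label{prop32}
The function $S$ is real analytic on $U$, and $\nabla S=\be$.
\end{prop}

\begin{proof}
Work near a point of $U$, and take polar coordinates $(r,\varphi)$ in the
plane centred at a point where $H_\al>0$. By concavity $H_\al$ has one zero
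$r=\rho(\al,\varphi)$ on each ray, and it is simple. So $\rho$ is real
analytic by the implicit function theorem, and hence so is
$S=\frac12\int_0^{2\pi}\rho^2\,\dd\varphi$.

As $\al_j$ increases, the curve $\{H_\al=0\}$ moves outwards with normal
velocity $(\pd H_\al/\pd\al_j)/|\nabla H_\al|$. Its element of length is
$|\nabla H_\al|\,\dd t$. Thus
\[
\frac{\pd S}{\pd\al_j}=\int_0^T\frac{\pd H_\al}{\pd\al_j}\,\dd t=\be_j.\qedhere
\]
\end{proof}

\section{Periodic solutions}
\label{s4}

\subsection{Prescribing the angles}

Let $B$ be the set of $b\in(0,\infty)^m$ satisfying \eqref{eq1}. It is open in
$\ep^\perp$. To see that it is nonempty, take $\pi<\sigma<2\pi/\sqrt3$, and put
$b_j=\sigma/a$ for $j\le a$ and $b_j=\sigma/(m-a)$ for $j>a$. As $m\ge3$ we get
$|b|^2=\sigma^2\bigl(\frac1a+\frac1{m-a}\bigr)\le\frac32\sigma^2<2\pi^2$.
Since $\ep^\perp$ is a rational hyperplane, it follows that $B\cap\pi\Q^m$ is
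countably infinite.

\begin{prop}
\label{prop41}
For every $b\in B$ there exists $\al\in U$ with $\be(\al)=b$.
\end{prop}

\begin{proof}
We maximize the continuous function $F(\al)=S(\al)-b\cdot\al$ over
\[
C=\bigl\{\al\in(0,\infty)^m:\al_1\cdots\al_m\ge1\bigr\},
\]
which is a closed subset of $\R^m$.

\smallskip\noindent\emph{The maximum exists.} Let $\sigma>\pi$ be the common
value of $\sum_{j\le a}b_j$ and $\sum_{j>a}b_j$. As $K_\al$ lies in the
rectangle $I_\al\times(0,\pi)$, for $\al\in C$ we have
\[
S(\al)\le\pi\Bigl(\min_{j\le a}\al_j+\min_{j>a}\al_j\Bigr)
\le\frac\pi\sigma\,b\cdot\al.
\]
So $F(\al)\le-(1-\pi/\sigma)\,b\cdot\al$, which tends to $-\infty$ as
$|\al|\to\infty$ in $C$. Hence $F$ attains its maximum at some $\al^*\in C$.

\smallskip\noindent\emph{The maximum lies in $U$.} Put
$\kappa=(b_1\cdots b_m)^{1/m}$. The inequality of arithmetic and geometric
means gives $b\cdot\al\ge m\kappa$ on $C$, so $F\le-m\kappa$ on $C\setminus U$.
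It is therefore enough to find a point of $C$ with $F>-m\kappa$.

For small $\eta>0$ define $\al\in C$ by $\al_j=\kappa\ee^{\eta^2}/b_j$, so that
$b\cdot\al=m\kappa\ee^{\eta^2}$. For fixed $X,Y\in\R$, Taylor's theorem gives
\begin{align*}
H_\al\bigl(\eta X,\tfrac\pi2+\eta Y\bigr)
&=m\eta^2+\sum_{j=1}^m\log\Bigl(1+\frac{\ep_jb_j\eta X}{\kappa\ee^{\eta^2}}\Bigr)
+2\log\cos(\eta Y)\\
&=\eta^2\Bigl(m-\frac{|b|^2X^2}{2\kappa^2}-Y^2\Bigr)+O(\eta^3),
\end{align*}
where the term linear in $X$ vanishes because $b\cdot\ep=0$. The last bracket
is positive inside an ellipse of area $\sqrt2\,\pi m\kappa/|b|$. By Fatou's
lemma, $\liminf_{\eta\to0}\eta^{-2}S(\al)$ is at least this area. Consequently
\[
F(\al)\ge-m\kappa+m\kappa\Bigl(\frac{\sqrt2\,\pi}{|b|}-1\Bigr)\eta^2+o(\eta^2).
\]
As $|b|<\sqrt2\,\pi$, this exceeds $-m\kappa$ for small $\eta$. So $\al^*\in U$.

\smallskip\noindent\emph{The maximum is a critical point.} If $\al\in U$ and
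$(u,\theta)\in K_\al$, then $\al+u\ep\in C$ and $F(\al+u\ep)=F(\al)$. Thus
$\al^*$ maximizes $F$ over the open set $U$, and Proposition \ref{prop32}
gives $\be(\al^*)=\nabla S(\al^*)=b$.
\end{proof}

This also recovers the generic statements of
\cite[Prop.~5.7, Cor.~5.8]{Joyc1}, although Theorem \ref{thm43} does not
depend on them.

\begin{cor}
\label{cor42}
The map $\be:U\to\ep^\perp$ is a submersion on a dense open set, and
$\be(\al)\in\pi\Q^m$ for a dense set of $\al\in U$.
\end{cor}

\begin{proof}
The image of $\be$ contains $B$, so by Sard's theorem $\dd\be$ has rank $m-1$
somewhere. Since $\be$ is real analytic and $U$ is connected, this holds on a
dense open set. There $\be$ is an open map, so the preimage of the dense subset
$\pi\Q^m\cap\ep^\perp$ of $\ep^\perp$ is dense.
\end{proof}

\subsection{The closed SL $m$-folds}

We can now prove \cite[Th.~5.9]{Joyc1}. Call a set $N$ an \emph{immersed copy}
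of a manifold $M$ if it is the image of an immersion of $M$ which is injective
on a dense open subset. For $\al\in U$ and $c\in\R$, with $u$ and $\theta_j$ as
in \S\ref{s32}, put
\[
N_{\al,c}=\Bigl\{\Bigl(x_j\ee^{i\theta_j(t)}\sqrt{\al_j+\ep_ju(t)}\,\Bigr)_{j=1}^m:
t\in\R,\ x\in P_c\Bigr\}.
\]

\begin{thm}
\label{thm43}
Let $m\ge3$ and $1\le a<m$. Whenever $\be(\al)\in\pi\Q^m$, the set $N_{\al,c}$
is closed in $\C^m$ and special Lagrangian, and the following hold, with each
product possibly replaced by its quotient by a free action of $\Z_2$.
\begin{itemize}
\item[\rm(a)] For $c>0$, it is a nonsingular immersed copy of
$\Sp^{a-1}\times\R^{m-a}\times\Sp^1$.
\item[\rm(b)] For $c<0$, it is a nonsingular immersed copy of
$\R^a\times\Sp^{m-a-1}\times\Sp^1$.
\item[\rm(c)] For $c=0$, it is the cone on an immersed copy of
$\Sp^{a-1}\times\Sp^{m-a-1}\times\Sp^1$ in the unit sphere, and its vertex $0$
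is an isolated singular point.
\end{itemize}
Every $b\in B\cap\pi\Q^m$ equals $\be(\al)$ for some $\al\in U$. Choosing one
such $\al$ for each $b$ gives a countably infinite collection of $1$-parameter
families $\{N_{\al,c}:c\in\R\}$, all of whose members are distinct.
\end{thm}

\begin{proof}
Write $\be_j=\pi p_j/q$, for positive integers $p_1,\ldots,p_m,q$ with no
common factor, and put $\tau(x)=((-1)^{p_1}x_1,\ldots,(-1)^{p_m}x_m)$. By
\eqref{eq5} the map $\Phi$ of Proposition \ref{prop21} is invariant under
$(x,t)\mapsto(\tau x,t+qT)$. So it descends to the quotient $M_c$ of
$P_c\times\R$ by this action of $\Z$. If all the $p_j$ are even then
$M_c=P_c\times\Sp^1$. Otherwise $M_c$ is the quotient of
$P_c\times(\R/2qT\Z)$ by a free involution.

The $|w_j|$ have a positive lower bound, so $\Phi:M_c\to\C^m$ is proper, and
its image $N_{\al,c}$ is closed. By Proposition \ref{prop21} it is a special
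Lagrangian immersion except where $x=0$, which occurs only for $c=0$. The
quadric $P_c$ is diffeomorphic to $\Sp^{a-1}\times\R^{m-a}$ if $c>0$ and to
$\R^a\times\Sp^{m-a-1}$ if $c<0$. If $c=0$ it is the cone on
$\Sp^{a-1}\times\Sp^{m-a-1}$, and $N_{\al,0}$ is a cone since $\Phi$ is linear
in $x$. Each component of $P_0\setminus\{0\}$ spans $\R^m$ and no $\theta_j$ is
constant, so each component of $M_0\setminus\{x=0\}$ has an image whose real
span is $\C^m$. Thus none of these images is an $m$-plane, and the vertex is
singular.

To finish (a)--(c) we show that $\Phi$ is injective on the dense open subset of
$M_c$ where no $x_j$ vanishes. At such a point $z=\Phi(x,t)$ satisfies
\begin{equation}
\arg\bigl((z_1\cdots z_m)^2\bigr)=2\theta(t),\qquad
\sum_{j=1}^m\frac{\ep_j|z_j|^2}{\al_j+\ep_ju(t)}=c.
\label{eq6}
\end{equation}
The first equation determines $\theta(t)\in(0,\pi)$. The second determines
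$u(t)$, since the sum is a strictly decreasing function of $u\in I_\al$. So if
also $z=\Phi(x',t')$, then $t'=t+kT$ for some $k\in\Z$, and
$x_j'=\ee^{ik\ep_j\be_j}x_j$ by \eqref{eq5}. These numbers are real, so $q$
divides every $kp_j$, and hence divides $k$. Therefore $(x,t)$ and $(x',t')$
are the same point of $M_c$.

The existence of $\al$ with $\be(\al)=b$ is Proposition \ref{prop41}, so only
distinctness remains. Consider the points $z\in N_{\al,c}$ at which
$(z_1\cdots z_m)^2$ is real and negative. By \eqref{eq6} they have
$\theta=\pi/2$, so $u$ is one of the two roots in $I_\al$ of
$\prod_j(\al_j+\ep_ju)=1$. Their images under $r_j=|z_j|^2$ fill out the parts
in $(0,\infty)^m$ of two hyperplanes
\[
\sum_{j=1}^m\ep_jr_j/y_j=c,\qquad\text{where } y=\al+u\ep,
\]
and these parts are nonempty as the $\ep_j$ take both signs. Either hyperplane
determines $y$ and $c$, because $y_j>0$ and $y_1\cdots y_m=1$. Hence the set
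$N_{\al,c}$ determines $c$ and $\be(y)=\be(\al)$.
\end{proof}

The cones also fall into infinitely many congruence classes. By the injectivity
above, the part of $N_{\al,0}$ in the unit ball has volume $qV(\al)$, where
$V(\al)$ is the volume swept out in the ball during $0\le t\le T$. The function
$V$ is positive and continuous on $U$. On a small closed ball in $U$ where
$\be$ is a submersion, $V$ has a positive lower bound, while $\be$ takes values
in $\pi\Q^m$ with $q$ arbitrarily large. So the volumes are unbounded.

By \eqref{eq5}, if $\ep_j=\ep_k$ then $\al_j=\al_k$ exactly when
$\be_j=\be_k$. Taking the $b_j$ distinct therefore gives examples with
$\al_1,\ldots,\al_a$ distinct and $\al_{a+1},\ldots,\al_m$ distinct, which is
the generic case in \cite{Joyc1}. We do not claim that $B$ is the whole image
of $\be$, or that $b$ determines $\al$ modulo $\R\ep$. Neither is needed for
the theorem.

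\section{The 3-dimensional case}
\label{s5}

Take $m=3$ and $a=1$, and write $b_j=\pi p_j/q$ in lowest terms as above. Then
\eqref{eq1} becomes
\[
p_1=p_2+p_3,\qquad p_2^2+p_2p_3+p_3^2<q^2<(p_2+p_3)^2,
\]
and each solution in positive integers gives a family of closed SL 3-folds. The
link of $P_0$ is a pair of circles, on which $x_1>0$ and $x_1<0$. If $p_1$ is
odd then $\tau$ exchanges them, and $N_{\al,0}$ is a cone on one immersed
torus. If $p_1$ is even then $p_2$ and $p_3$ have the same parity, so $\tau$
rotates each circle, and $N_{\al,0}$ is the union of two such cones. These are
the two cases of \cite[Th.s~6.3 and 6.4]{Joyc1}, and we can list infinitely
many angles of each kind.

\begin{ex}
For each integer $k\ge4$ the conditions above are satisfied by
\[
(p_1,p_2,p_3,q)=(2k,\,k,\,k,\,2k-1)\quad\text{and}\quad(2k+1,\,k,\,k+1,\,2k).
\]
In the first series $p_1$ is even and $\al_2=\al_3$, so the 3-folds are
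${\rm SO}(2)$-invariant. In the second $p_1$ is odd and $\al_2\ne\al_3$. For
instance, there is an SL $T^2$-cone in $\C^3$ with angles
$\be=(9\pi/8,\,\pi/2,\,5\pi/8)$.
\end{ex}

\begin{thebibliography}{9}

\bibitem{Arno} V.I. Arnold, \emph{Mathematical methods of classical mechanics},
second edition, Graduate Texts in Mathematics 60, Springer, 1989.

\bibitem{CLU} I. Castro, H. Li and F. Urbano, \emph{Hamiltonian-minimal
Lagrangian submanifolds in complex space forms}, Pacific J. Math. 227 (2006),
43--63.

\bibitem{HaLa} R. Harvey and H.B. Lawson, \emph{Calibrated geometries}, Acta
Math. 148 (1982), 47--157.

\bibitem{HaKa} M. Haskins and N. Kapouleas, \emph{Closed twisted products and
${\rm SO}(p)\times{\rm SO}(q)$-invariant special Lagrangian cones}, Comm. Anal.
Geom. 20 (2012), 95--162. See also arXiv:1005.1419.

\bibitem{Joyc1} D. Joyce, \emph{Constructing special Lagrangian $m$-folds in
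$\C^m$ by evolving quadrics}, Math. Ann. 320 (2001), 757--797.
arXiv:math/0008155.

\bibitem{JLT} D. Joyce, Y.-I. Lee and M.-P. Tsui, \emph{Self-similar solutions
and translating solitons for Lagrangian mean curvature flow}, J. Differential
Geom. 84 (2010), 127--161. arXiv:0801.3721.

\bibitem{Lawl} G. Lawlor, \emph{The angle criterion}, Invent. Math. 95 (1989),
437--446.

\bibitem{LiZh} H. Li and Y. Zhang, \emph{The geometry and dynamics of spiral
minimal products}, arXiv:2608.02370, 2026.

\bibitem{Schn} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory},
second edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
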